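\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathscr C}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sinc}{sinc}

\title[The optimal window for quantum Boltzmann dynamics]{The optimal window for quantum Boltzmann dynamics around the Fermi ball, and resonant screening beyond it}
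\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N\gg1$ weakly interacting fermions on a fixed torus, started from a quasi-free perturbation of the Fermi ball. In three dimensions and for coupling $\lambda=N^{-3/2-\delta}$, C\'ardenas and Chen showed that the momentum distribution changes to leading order by $\lambda^2t^2\CC[F_0]$, where $\CC$ is a discrete quantum Boltzmann operator. We prove that, at large times $t$, this law holds for all couplings up to $\lambda$ if and only if $\lambda N^{1/3}(t+\log N)\to0$. We also derive a screened collision operator which replaces $\CC$ beyond this window. It follows that the momentum distribution has not yet moved at the kinetic time, when the Boltzmann term is of order one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kinetic theory predicts that the momentum distribution of a homogeneous, weakly interacting Fermi gas is driven by the collision operator of Nordheim \cite{No} and Uehling and Uhlenbeck \cite{UU}. For fermions on the torus $(\R/2\pi\Z)^d$, with pair potential $V(x)=\sum_kv_ke^{ik\cdot x}$, this operator is the lattice sum
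\begin{equation}\label{C}
\CC[F](p)=\frac12\sum_{\substack{p+p_*=p'+p_*'\\ |p|^2+|p_*|^2=|p'|^2+|p_*'|^2}}
|v_{p-p'}-v_{p-p_*'}|^2\,\big(F'F_*'\widetilde F\widetilde F_*-FF_*\widetilde F'\widetilde F_*'\big).
\end{equation}
Here $\widetilde F=1-F$, $F'=F(p')$, and so on. The mathematical problem is to obtain such operators from the Schr\"odinger equation. In large volume, there is a conditional derivation by Erd\H{o}s, Salmhofer and Yau \cite{ESY}, and a recent theorem on equilibrium time correlations by Madsen, Nam, Spohn and Tran \cite{MNST}.

C\'ardenas and Chen \cite{CC} kept the volume fixed and let the particle number $N$ grow. For $d=3$ and coupling constant $\lambda$, they proved that the momentum distribution satisfies
\begin{equation}\label{law}
F_t=F_0+\lambda^2t^2\big(\CC[F_0]+o(N^{1/3})\big)
\end{equation}
in the scaling $\lambda=N^{-3/2-\delta}$, $t=N^{1/6+\delta/2}T$, $T\le1$. Their initial states have at most $N^{1/6}$ excitations above the Fermi ball and almost none near its surface, and $v$ has compact support. The operator $\CC[F_0]$ is typically of size $N^{1/3}$, so the collision term in \eqref{law} is at most of size $N^{-7/3-\delta}$. This leaves the following question.

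\smallskip
\noindent\emph{What is the exact range of validity of \eqref{law}? Does a Boltzmann description persist up to the kinetic time $t\sim\lambda^{-1}N^{-1/6}$, at which the collision term is of order one?}

\subsection{Description of main results}
Let $d=3$, let $V$ be smooth and non-constant, and let $N,t\to\infty$.

\begin{enumerate}
\item The law \eqref{law} holds whenever
\begin{equation}\label{window}
\lambda N^{1/3}(t+\log N)\longrightarrow0 .
\end{equation}
It holds for all translation-invariant quasi-free states with at most $N^{1/3}$ excitations, wherever these are located. Neither term in \eqref{window} can be relaxed (Theorem \ref{thm:window}).
\item Suppose only that $\lambda N^{1/3}\log N$ is small, and that $\lambda t$ times the number of excitations tends to zero. Then \eqref{law} holds with $\CC$ replaced by an explicit screened operator $\CC_{\lambda,t}$ (Theorem \ref{thm:main}).
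\item For the same couplings and $o(N^{1/6})$ excitations, $\|F_t-F_0\|_\infty\to0$ at the kinetic time (Corollary \ref{cor:kin}). The second part of the question therefore has a negative answer.
\end{enumerate}
The estimates behind these statements hold in every dimension $d\ge2$ and for any number of excitations.

\subsection{Discussion}

\begin{remark}[Resonant screening]
A fast particle at $p+k$ can move to $p$ by exciting any one of $\Pi\sim N^{1/3}$ particle-hole pairs of equal momentum and equal energy. It couples only to the symmetric superposition of these pairs, with strength $\lambda v_k\sqrt\Pi$. The interaction shifts the energy of that superposition by the much larger amount $\lambda v_k\Pi$, which detunes the collision. The transition probability is then approximately
\[
\frac4\Pi\sin^2\Big(\frac{\lambda tv_k\Pi}2\Big)\qquad\text{instead of}\qquad\lambda^2t^2v_k^2\,\Pi .
\]
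This accounts for the term $t$ in \eqref{window}. The term $\log N$ comes from the singularity of the Lindhard function \cite{Li} at the upper edge of the particle-hole spectrum.
\end{remark}

\begin{remark}[Normalization]
We absorb all volume factors into $v_k$. The kernel printed in \cite{CC} has the prefactor $2$ where \eqref{C} has $1/2$. The reason is that the mollifier $\frac2\pi\frac{\sin^2(tE/2)}{tE^2}$ is evaluated there at $E=0$ as $2t/\pi$, while its value is $t/2\pi$.
\end{remark}

\begin{remark}[What is not proved]
We do not describe the dynamics for $\lambda\gg(N^{1/3}\log N)^{-1}$, which includes the mean-field coupling $\lambda=N^{-1/3}$. We bound the true relaxation time only from below. Optimality is proved only for $d=3$.
\end{remark}

\subsection{Strategy}
We do not expand in $\lambda$. After a reduction to Slater determinants, the proof has three steps.

\emph{Step 1.} We represent particle-hole pairs by exact bosons, using the mapping of Dyson \cite{Dy} and Usui \cite{Us}; see also \cite{JDFJ}. The Hamiltonian becomes a quadratic operator, that of the random phase approximation \cite{Sa}, plus a non-symmetric polynomial. The mapping is not isometric, but it is bounded in a norm that is $\ell^1$ in the pair momenta.

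\emph{Step 2.} We solve the quadratic dynamics for all times in terms of the zeros of a discrete dielectric function. This produces $\CC_{\lambda,t}$.

\emph{Step 3.} We control the remaining terms on time intervals of length one. A density fluctuation has size $N^{1/3}$, but its time average has size only $N^{1/6}$. This is a smoothing estimate in the spirit of Kato \cite{Ka}. The errors from different intervals add up by unitarity of the fermionic dynamics, so no exponential factor appears.

\subsection{Organization of this article}
Section \ref{s:main} contains the results and Section \ref{s:prel} the bosonic representation. Sections \ref{s:tb1} and \ref{s:tb2} collect the tools. The leading and subleading terms are treated in Sections \ref{s:lead} and \ref{s:sub}. The theorems are proved in Sections \ref{s:proof} and \ref{s:coll}.

\subsection{Notation}
The letters $c,C$ and the symbol $O(\cdot)$ denote constants that depend only on $d$ and on an upper bound for the quantity $\|V\|_*$ defined below. We write $\sinc x=x^{-1}\sin x$. Momentum transfers $k,l$ range over $\Z^d\setminus\{0\}$.

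\section{Main results}\label{s:main}

\subsection{The model}
Let $d\ge2$. We take side length $2\pi$; other fixed lengths are obtained by rescaling. On the fermionic Fock space over $\ell^2(\Z^d)$, with $\{a_p,a_q^*\}=\delta_{pq}$, let
\[
H=H_0+\frac\lambda2\sum_{k,p,q}v_k\,a^*_{p+k}a^*_{q-k}a_qa_p,\qquad H_0=\sum_p\frac{|p|^2}2a_p^*a_p,\qquad\lambda>0 .
\]
For a state $\varpi$, the momentum distribution is $F_t(p)=\varpi(e^{itH}a_p^*a_pe^{-itH})$. For $p_F\ge1$ we set $\B=\{p\in\Z^d:|p|\le p_F\}$, $N=|\B|$ and $\chi=\one_\B$.

\subsection{Assumptions and definitions}

\begin{condition}\label{c:V}
$v_k=v_{-k}$ is real, and $\|V\|_*=\sum_k|k|^2|v_k|^{1/2}<\infty$.
\end{condition}

Every smooth, real, even potential qualifies. The coefficient $v_0$ affects neither $F_t$ nor $\CC$, so we set $v_0=0$.

\begin{condition}\label{c:data}
The state $\varpi$ is gauge-invariant and quasi-free, with $\varpi(a_p^*a_q)=\delta_{pq}F_0(p)$ and
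\[
n:=1+\sum_p|F_0(p)-\chi(p)|<\infty .
\]
\end{condition}

The states of \cite{CC} are of this form. We do not assume zero charge or depletion of the Fermi surface. Our parameters are
\begin{equation}\label{par}
\begin{gathered}
M=p_F^{\,\mu}+n,\qquad\mu=\max\{d-2,\tfrac12\},\qquad\LL=\log(N+n),\\
\eta=\lambda M\sqrt\LL+\min\big\{\lambda t\sqrt{nM},\ \sqrt{\lambda tn}\big\}.
\end{gathered}
\end{equation}
For $d=3$ and $n\le N^{1/3}$, the parameter $M$ is of order $N^{1/3}$.

The energy transfer $\omega_k(q)=\frac12(|q+k|^2-|q|^2)$ lies in $\Z_k:=\Z+|k|^2/2$. For $m\in\Z_k$ and a summable $F:\Z^d\to[0,1]$, let
\[
K^+_{k,m}=\sum_{\omega_k(q)=m}F(q)\widetilde F(q+k),\qquad K^-_{k,m}=\sum_{\omega_k(q)=m}\widetilde F(q)F(q+k),
\]
and let $\Pi_{k,m}=K^+_{k,m}-K^-_{k,m}=\sum_{\omega_k(q)=m}(F(q)-F(q+k))$.

\begin{definition}
The dielectric constant and the screening factor of $F$ are
\begin{equation}\label{sigma}
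\epsilon_{k,m}=1-\lambda v_k\sum_{j\in\Z_k\setminus\{m\}}\frac{\Pi_{k,j}}{m-j},\qquad
\sigma_{k,m}=\frac1{\epsilon_{k,m}}\sinc\Big(\frac{\lambda tv_k\Pi_{k,m}}{2\epsilon_{k,m}}\Big).
\end{equation}
With $m=\omega_k(p)$, the screened collision operator is
\begin{equation}\label{Cs}
\begin{gathered}
\CC_{\lambda,t}[F](p)=\sum_kv_k^2\,\sigma_{k,m}^2\,Q_k[F](p),\\
Q_k[F](p)=F(p+k)\widetilde F(p)K^+_{k,m}-F(p)\widetilde F(p+k)K^-_{k,m}.
\end{gathered}
\end{equation}
\end{definition}

Expand the square in \eqref{C} and put $p'=p+k$. The mixed term is bounded by $(\sum_k|v_k|)^2$, so
\begin{equation}\label{direct}
\CC[F]=\sum_kv_k^2\,Q_k[F]+O(1).
\end{equation}
Thus $\CC_{\lambda,t}$ is the Boltzmann operator with $v_k$ replaced by $v_k\sigma_{k,m}$, up to a bounded exchange term.

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Assume Conditions \ref{c:V} and \ref{c:data}. There are $c,C>0$ such that, if
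\begin{equation}\label{hyp}
t\ge1,\qquad\lambda M\LL\le c,\qquad\lambda tn\le c,
\end{equation}
then all $\epsilon_{k,m}$ of $F_0$ lie in $[\frac12,2]$, and
\begin{align}
\big\|F_t-F_0-\lambda^2t^2\CC_{\lambda,t}[F_0]\big\|_\infty&\le C\lambda^2t^2M\big(\eta+t^{-2}+M^{-1}\big),\label{main1}\\
\|F_t-F_0\|_\infty&\le C\big(\lambda t+\lambda^2t^2M\eta^2\big).\label{main2}
\end{align}
\end{theorem}

Note that \eqref{hyp} makes $\eta$ small, and that it allows $\lambda tM$ to be large.

\subsection{The scaling window}
For $d=3$, we measure the error in \eqref{law} by
\[
\mathcal E(N,\lambda,t)=\sup_{F_0:\ n\le N^{1/3}}\frac{\|F_t-F_0-\lambda^2t^2\CC[F_0]\|_\infty}{\lambda^2t^2N^{1/3}} .
\]

\begin{theorem}\label{thm:window}
Assume Conditions \ref{c:V} and \ref{c:data}. There are $c,C>0$ with the following properties.
\begin{enumerate}
\item If $d\ge2$, $t\ge1$ and $\lambda M(t+\LL)\le c$, then
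\[
\big\|F_t-F_0-\lambda^2t^2\CC[F_0]\big\|_\infty\le C\lambda^2t^2M\big(\lambda M(t+\LL)+t^{-2}+M^{-1}\big).
\]
\item Let $d=3$ and $v\ne0$. Along any sequence with $N,t\to\infty$ and $\lambda N^{1/3}\log N\le c$, we have $\mathcal E(N,\lambda,t)\to0$ if and only if \eqref{window} holds.
\item Let $d=3$ and $v\neq0$. Along any sequence with $N,t\to\infty$, we have $\sup_{0<\lambda'\le\lambda}\mathcal E(N,\lambda',t)\to0$ if and only if \eqref{window} holds.
\end{enumerate}
\end{theorem}

The counterexamples in (2) and (3) have one particle and one hole, both far from the Fermi surface. They therefore belong to the class of states considered in \cite{CC}.

\subsection{The kinetic time}

\begin{corollary}\label{cor:kin}
Let $d=3$, $N\to\infty$, $n=o(N^{1/6})$ and $\lambda N^{1/3}\log N\le c$. Then $\|F_t-F_0\|_\infty\to0$ at $t=T\lambda^{-1}N^{-1/6}$, for every fixed $T>0$. If $n$ is bounded and $\lambda\le N^{-1/2}/\log N$, the same holds whenever $1\le t=o(\lambda^{-1}N^{-1/9})$.
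\end{corollary}

\begin{proof}
In both cases \eqref{hyp} holds for large $N$, and $\lambda t\to0$. By \eqref{main2},
\[
\|F_t-F_0\|_\infty\le C\lambda t+C\lambda^2t^2N^{1/3}\big(\lambda^2N^{2/3}\log N+\lambda tn\big)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Comparison}
\begin{enumerate}
\item The closest work is \cite{CC}. It uses a double commutator expansion and Gr\"onwall estimates with rate $\lambda N^{2/3}$, and in its scaling $\lambda tN^{1/3}\le N^{-1}$. Theorem \ref{thm:window} allows $\lambda tN^{1/3}$ to vanish arbitrarily slowly.
\item Rigorous bosonization of Fermi gases goes back to Benedikter, Nam, Porta, Schlein and Seiringer \cite{BNPSS1}. Like Christiansen, Hainzl and Nam \cite{CHN}, we use one mode for each pair. The dynamical results of \cite{BNPSS2}, and of Hoang and Pickl \cite{HP} for an impurity in an ideal gas, allow stronger couplings than ours. They concern times $t\ll1$, at which the discreteness of the energy levels is not yet resolved.
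\item The factor $1/\epsilon_{k,m}$ is a lattice version of the screening of Lenard and Balescu \cite{Le,Ba}. The sinc factor is an effect of exact resonances. There is no conflict with \cite{MNST}, where the volume tends to infinity first.
\end{enumerate}

\section{Preliminaries}\label{s:prel}

In Sections \ref{s:prel}--\ref{s:sub} the initial state is a Slater determinant $\Phi=\prod_{p\in A}a_p^*|0\rangle$, with $A\subset\Z^d$ finite. Thus $F_0=\one_A$ and $n=1+|A\triangle\B|$. We assume \eqref{hyp} with $c$ small. We also assume that $v$ has finite support; no constant will depend on this support.

\subsection{Particle-hole pairs}
A \emph{pair} is $\alpha=(h,p)$ with $h\in A$ and $p\notin A$. Its momentum is $p-h$ and its energy is $\omega_\alpha=\frac12(|p|^2-|h|^2)$. Let $L_k$ be the set of pairs of momentum $k$. No pair has momentum zero. The number $K^+_{k,m}$ counts the pairs in $L_k$ of energy $m$, and $K^-_{k,m}=K^+_{-k,-m}$.

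\begin{lemma}\label{l:count}
We have $|L_k|\le CM^2|k|$ and $K^\pm_{k,m}\le CM|k|^2$. All but at most $n$ pairs in $L_k$ have energy at least $\frac12$. In particular, $\nu_{k,m}:=\min\{K^+_{k,m},K^-_{k,m}\}$ satisfies $\sum_m\nu_{k,m}\le2n$.
\end{lemma}

\begin{proof}
All but at most $n$ pairs $(h,h+k)\in L_k$ satisfy $|h|\le p_F<|h+k|$. For these, $p_F-|k|<|h|\le p_F$, so there are at most $Cp_F^{d-1}|k|\le CM^2|k|$ of them. Their energy $m$ lies in $[\frac12,2p_F|k|^2]$.

If $m$ is given, then $h$ lies in a fixed hyperplane and $p_F^2-2m<|h|^2\le p_F^2$. Inside the hyperplane this is a shell with radii $0\le r_1\le r_2\le p_F$ and $r_2^2-r_1^2\le2m$. Lattice points are $1$-separated, so a volume comparison bounds their number by $C(r_2+1)^{d-2}(r_2-r_1+1)$. This is at most $C(p_F^{d-3}m+p_F^{d-2})$ for $d\ge3$, and at most $C(\sqrt m+1)$ for $d=2$.

Finally, $\sum_{m\le0}K^+_{k,m}\le n$ and $\sum_{m\ge0}K^-_{k,m}\le n$, which gives the last claim.
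\end{proof}

\subsection{The bosonic representation}
The operators $e^*_{(h,p)}=a_p^*a_h$ commute with each other. Let $b_\alpha,b^*_\alpha$ be canonical bosonic operators indexed by the pairs, with vacuum $\Omega$. We set $e_\alpha=0$ and $b_\alpha=0$ if $\alpha$ is not a pair. Define a linear map by
\[
J\,b^*_{\alpha_1}\cdots b^*_{\alpha_r}\Omega=e^*_{\alpha_1}\cdots e^*_{\alpha_r}\Phi .
\]
It vanishes for $r>|A|$. All bosonic vectors below involve only finitely many modes, and $J$ sees only finitely many of their components, so no domain questions arise. Put
\begin{gather*}
\phi_k=\sum_{\alpha\in L_k}b^*_\alpha+\sum_{\alpha\in L_{-k}}b_\alpha,\qquad
D_k=\sum_{(h,p)}\big(b^*_{(h,p+k)}-b^*_{(h-k,p)}\big)b_{(h,p)},\\
G_k=\sum_{(h,p)\in L_{-k}}\ \sum_{(h',p')}b^*_{(h',p')}b_{(h,p')}b_{(h',p)},\qquad Y_k=D_k-G_k .
\end{gather*}
The following identity is a case of the Dyson mapping \cite{Dy,Us,JDFJ}.

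\begin{lemma}\label{l:dyson}
Up to an additive real constant in $H$, we have $HJ=J(\mathbb H+\lambda W)$, where
\[
\mathbb H=\sum_\alpha\omega_\alpha b^*_\alpha b_\alpha+\frac\lambda2\sum_kv_k\phi_k\phi_{-k},\qquad
W=\frac12\sum_kv_k\big(\phi_kY_{-k}+Y_{-k}\phi_k+Y_kY_{-k}\big).
\]
\end{lemma}

\begin{proof}
Let $\rho_k=\sum_qa^*_{q+k}a_q$. At fixed particle number, $H=H_0+\frac\lambda2\sum_kv_k\rho_k\rho_{-k}$ plus a constant. Since $[H_0,e^*_\alpha]=\omega_\alpha e^*_\alpha$, it suffices to show that $\rho_kJ=J(\phi_k+Y_k)$.

Write $\rho_k=\sum_{L_k}e^*_\alpha+\sum_{L_{-k}}e_\alpha+\rho^0_k$. Here $\rho_k^0$ contains the terms in which $q$ and $q+k$ are both inside or both outside $A$. By definition, $e^*_\alpha J=Jb^*_\alpha$. Next, $\rho^0_k\Phi=0$ and $[\rho_k^0,e^*_{(h,p)}]=e^*_{(h,p+k)}-e^*_{(h-k,p)}$, so $\rho^0_kJ=JD_k$.

Finally, $e_\alpha\Phi=0$ and $[e_\alpha,e^*_{\alpha'}]\Phi=\delta_{\alpha\alpha'}\Phi$, while
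\[
\big[[e_{(h,p)},e^*_{(h_1,p_1)}],e^*_{(h_2,p_2)}\big]=-\delta_{pp_1}\delta_{hh_2}e^*_{(h_1,p_2)}-\delta_{hh_1}\delta_{pp_2}e^*_{(h_2,p_1)} .
\]
The right side commutes with every $e^*$. Moving $e_{(h,p)}$ through a product of $e^*$'s therefore gives
\[
e_{(h,p)}J=J\Big(b_{(h,p)}-\sum_{(h',p')}b^*_{(h',p')}b_{(h,p')}b_{(h',p)}\Big).\qedhere
\]
\end{proof}

We drop the constant, since it only produces a phase.

\section{Tool Box I: The quadratic dynamics}\label{s:tb1}

Let $U(s)=e^{-is\mathbb H}$, and write $b_\alpha(s)=U(s)^*b_\alpha U(s)$ and $\phi_k(s)=U(s)^*\phi_kU(s)$. Fix $k$. For $\alpha\in L_k$ and $\alpha'\in L_{-k}$,
\begin{equation}\label{heis}
i\partial_sb_\alpha=\omega_\alpha b_\alpha+\lambda v_k\phi_{-k},\qquad
i\partial_sb^*_{\alpha'}=-\omega_{\alpha'}b^*_{\alpha'}-\lambda v_k\phi_{-k}.
\end{equation}
Let $S=\{m\in\Z_k:K^+_{k,m}+K^-_{k,m}>0\}$ and $g_j=\lambda v_k\Pi_{k,j}$. Lemma \ref{l:count} and the bound $|S|\le2|A|\le2(N+n)$ give
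\begin{equation}\label{g}
|g_j|\le C\lambda M,\qquad\sum_{j\in S\setminus\{m\}}|m-j|^{-1}\le C\LL .
\end{equation}
Integrating \eqref{heis} and summing over the pairs, we find
\begin{equation}\label{phis}
\phi_{-k}(s)=\sum_{\alpha\in L_k}x_{\omega_\alpha}(s)\,b_\alpha+\sum_{\alpha'\in L_{-k}}x_{-\omega_{\alpha'}}(s)\,b^*_{\alpha'},
\end{equation}
where $x_m$, for $m\in S$, solves
\begin{equation}\label{volt}
x_m(s)=e^{-ims}-i\sum_{j\in S}g_j\int_0^se^{-ij(s-s')}x_m(s')\,ds' .
\end{equation}
Set $\Theta_s(m,m')=-i\int_0^se^{-im(s-s')}x_{m'}(s')\,ds'$. Then $b(s)=u(s)b+\gamma(s)b^*$, where the nonzero entries in the row $\alpha\in L_k$ are
\begin{equation}\label{ug}
\begin{aligned}
u(\alpha,\beta)&=e^{-i\omega_\alpha s}\delta_{\alpha\beta}+\lambda v_k\Theta_s(\omega_\alpha,\omega_\beta),&&\beta\in L_k,\\
\gamma(\alpha,\alpha')&=\lambda v_k\Theta_s(\omega_\alpha,-\omega_{\alpha'}),&&\alpha'\in L_{-k}.
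\end{aligned}
\end{equation}
We write $\gamma_\alpha$ for a row of $\gamma$, and $\gamma_k$ for its block on $L_k\times L_{-k}$.

\begin{lemma}\label{l:x}
There are real numbers $z_j$ and $\varrho_{mj}$, for $m,j\in S$, with $|z_j-j|\le\frac14$ and
\[
x_m(s)=\sum_{j\in S}\varrho_{mj}e^{-iz_js}.
\]
The matrix $\varrho$ has norm at most $2$ on $\ell^2(S)$, and $|x_m|\le2$. For $0\le s\le t$ and $m\ne m'$,
\begin{gather}
|\Theta_s(m,m')|\le\frac4{|m-m'|},\qquad|\Theta_s(m,m)|\le C\min\{t,|g_m|^{-1}\},\label{Th1}\\
|\Theta_t(m,m)|=t\,|\sigma_{k,m}|+O(\lambda Mt).\label{Th2}
\end{gather}
\end{lemma}

\begin{proof}
Apply the transform $x\mapsto-i\int_0^\infty e^{izs}x(s)\,ds$ to \eqref{volt}. It sends $x_m$ to
\[
\frac1{(z-m)\epsilon(z)},\qquad\epsilon(z)=1-\sum_{j\in S}\frac{g_j}{z-j}.
\]
Let $\epsilon_j(z)$ be $\epsilon(z)$ without the term $j$, so that $\epsilon_j(j)=\epsilon_{k,j}$. On the disc $|z-j|\le\frac12$, \eqref{g} gives $|\epsilon_j-1|\le C\lambda M\LL$ and $|\epsilon_j'|\le C\lambda M$.

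By Rouch\'e's theorem, the function $\Delta_j(z)=(z-j)\epsilon(z)=(z-j)\epsilon_j(z)-g_j$ has exactly one zero $z_j$ in this disc. The zero is real by symmetry, and
\[
z_j-j=g_j/\epsilon_j(z_j),\qquad\epsilon_j(z_j)=\epsilon_{k,j}+O(\lambda M),\qquad\Delta_j'(z_j)=\epsilon_{k,j}+O(\lambda M).
\]
Counting degrees shows that $\epsilon(z)=\prod_j(z-z_j)/(z-j)$. Partial fractions now give the formula for $x_m$, with
\[
\varrho_{mm}=\frac1{\Delta_m'(z_m)},\qquad\varrho_{mj}=\frac{z_j-j}{(z_j-m)\Delta_j'(z_j)}=O\Big(\frac{\lambda M}{|m-j|}\Big)\quad(j\ne m).
\]
By \eqref{g}, all absolute row and column sums of $\varrho$ are at most $1+C\lambda M\LL\le2$. This bounds $x_m$ and, by Schur's test, the norm of $\varrho$.

The transform of $\Theta_s(m,m')$ is $[(z-m)(z-m')\epsilon(z)]^{-1}$. Hence $\Theta_s(m,m')=(x_m(s)-x_{m'}(s))/(m-m')$, which gives the first bound in \eqref{Th1}. On the diagonal,
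\[
|\Theta_s(m,m)|=\Big|\sum_j\varrho_{mj}\frac{e^{-iz_js}-e^{-ims}}{z_j-m}\Big|
=\varrho_{mm}\,s\,\Big|\sinc\frac{(z_m-m)s}2\Big|+O(\lambda M).
\]
Since $|z_m-m|\ge|g_m|/2$, this gives the second bound in \eqref{Th1}. It also gives \eqref{Th2}, because $y\sinc'y$ is bounded on $\R$.
\end{proof}

\begin{lemma}\label{l:gamma}
For $0\le s\le t$ and $\alpha\in L_k$,
\begin{gather}
\|\gamma_k(s)\|_\HS\le C|k|^2|v_k|^{1/2}\eta,\qquad\|\gamma_\alpha(s)\|_{\ell^1}\le C,\label{gam1}\\
\|\gamma_\alpha(s)\|_{\ell^2}^2\le C\min\big\{\lambda t|v_k|,\ \lambda^2t^2Mv_k^2|k|^2\big\}.\label{gam2}
\end{gather}
Moreover, with $m=\omega_\alpha$,
\begin{equation}\label{gam3}
\|\gamma_\alpha(t)\|_{\ell^2}^2=\lambda^2t^2v_k^2\Big(\sigma_{k,m}^2K^-_{k,m}+O\big(M|k|^2(\lambda M+t^{-2})\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$ on $K^\pm$ and $\nu$. We have $\lambda|v_k|\max\{K^+_m,K^-_m\}=|g_m|+\lambda|v_k|\nu_m$. Since $\lambda t\nu_m\le2\lambda tn\le1$, \eqref{Th1} and Lemma \ref{l:count} give
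\begin{equation}\label{key}
\lambda|v_k|\max\{K^+_m,K^-_m\}\,|\Theta_s(m,m)|\le C\min\{1,\lambda tM\}.
\end{equation}
Together with \eqref{g} and \eqref{Th1}, this yields
\[
\|\gamma_\alpha\|_{\ell^1}=\lambda|v_k|\sum_{m'}K^-_{m'}|\Theta_s(m,m')|\le C\lambda M\LL+C\le C .
\]
Every entry of $\gamma_\alpha$ is at most $2\lambda t|v_k|$, so the first bound in \eqref{gam2} follows. The second bound and \eqref{gam3} follow from $\|\gamma_\alpha\|^2_{\ell^2}=\lambda^2v_k^2\sum_{m'}K^-_{m'}|\Theta_s(m,m')|^2$ and \eqref{Th1}--\eqref{Th2}.

It remains to estimate $\|\gamma_k\|^2_\HS=\lambda^2v_k^2\sum_{m,m'}K^+_mK^-_{m'}|\Theta_s(m,m')|^2$. By \eqref{key}, the terms with $m=m'$ contribute at most
\[
C\lambda t|v_k|\min\{1,\lambda tM\}\sum_m\nu_m\le C|v_k|\eta^2 .
\]
Among the terms with $m\neq m'$, those with $m\le0$ or $m'\ge0$ contribute at most $C\lambda^2v_k^2\,nM|k|^2$, by Lemma \ref{l:count}. The others contribute at most
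\[
C\lambda^2v_k^2M^2|k|^4\sum_{m\in S,\,m>0}\ \sum_{m'<0}(m-m')^{-2}\le C\lambda^2M^2\LL\,v_k^2|k|^4.\qedhere
\]
\end{proof}

The next lemma is the smoothing estimate. Its constant is $M$, whereas the Cauchy--Schwarz inequality would give $|L_k|\sim M^2$.

\begin{lemma}\label{l:smooth}
Let $I$ be an interval of length at most one, and let $y$ be a Hilbert space valued function on $I$. Then
\[
\sum_{\alpha\in L_k}\Big\|\int_I\overline{x_{\omega_\alpha}(s)}\,y(s)\,ds\Big\|^2\le CM|k|^2\int_I\|y(s)\|^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $s_0\in I$ and $\hat y(z)=\int_Ie^{iz(s-s_0)}y(s)\,ds$. By Lemmas \ref{l:count} and \ref{l:x}, the left side is at most $CM|k|^2\sum_j\|\hat y(z_j)\|^2$. The $z_j$ are $\frac12$-separated. The Sobolev inequality on disjoint intervals around them gives $\sum_j\|\hat y(z_j)\|^2\le C\int_\R(\|\hat y\|^2+\|\hat y'\|^2)$. We conclude by Plancherel's theorem.
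\end{proof}

\section{Tool Box II: Excitation estimates}\label{s:tb2}

We use the standard normal form of a Bogoliubov transformation \cite{Be}. The matrices $u,\gamma$ satisfy $uu^*=1+\gamma\gamma^*$, $u(-s)=u(s)^*$ and $\gamma(-s)=-\gamma(s)^T$, and
\begin{equation}\label{normal}
U(s)=Z_s\,e^{\T_s}\,\Gamma\big((u(s)^*)^{-1}\big)\,e^{\T_{-s}^*},\qquad
\T_s=\frac12\sum_{\alpha,\alpha'}\tau(\alpha,\alpha')b^*_\alpha b^*_{\alpha'} .
\end{equation}
Here $|Z_s|\le1$, $\Gamma$ is second quantization, and $\tau=\tau^T=\gamma\bar u^{-1}$. The matrix $u^{-1}$ is a contraction which preserves each $\ell^2(L_k)$. So $\tau$ has the block structure of $\gamma$, and \eqref{gam1} gives
\begin{equation}\label{etabar}
\bar\eta:=\sum_k\sup_{|s|\le t}\|\tau_k(s)\|_\HS\le C\eta .
\end{equation}
We write $\Omega_s=U(s)\Omega=Z_se^{\T_s}\Omega$.

Fix an interval $I\subset[0,t]$. Let $\Xi=(\Xi_s)_{s\in I}$ be a family of bosonic vectors, with symmetric $r$-particle wave functions $\Xi_s^{(r)}$. For $R\ge1$ we set
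\[
\tn{\Xi}_R=\sum_{r\ge0}R^r\sum_{k_1,\dots,k_r}\ \sup_{s\in I}\|\Xi^{(r)}_s\|_{\ell^2(L_{k_1}\times\dots\times L_{k_r})}.
\]
The same formula defines a norm on non-symmetric wave functions, and symmetrization does not increase it.

\begin{lemma}\label{l:norm}
For $1\le R\le32$, the following hold.
\begin{enumerate}
\item $\|J\Xi_s\|\le\tn{\Xi}_1$.
\item $\tn{U(\pm s)\Xi}_R\le4\tn{\Xi}_{2R}$, $\ \tn{\Omega_s-Z_s\Omega}_R\le C\eta$, and $\|J\Omega_s\|\ge\frac12$.
\item $\tn{Y_k\Xi}_R+\tn{Y_kY_{-k}\Xi}_R\le C\tn{\Xi}_{2R}$ and $\tn{W\Xi}_R\le CM\tn{\Xi}_{2R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\Psi$ has exactly $r$ particles outside $A$. Then $\sum_{\alpha\in L_k}\|e_\alpha\Psi\|^2\le r\|\Psi\|^2$, because distinct pairs in $L_k$ contain distinct particles. By iteration and duality, for $f\in\ell^2(L_{k_1}\times\dots\times L_{k_i})$,
\begin{equation}\label{ferm}
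\Big\|\sum f(\alpha_1,\dots,\alpha_i)\,e^*_{\alpha_1}\cdots e^*_{\alpha_i}\Psi\Big\|\le\sqrt{(r+i)!/r!}\ \|f\|\,\|\Psi\| .
\end{equation}
Apply this with $\Psi=\Phi$ to each block of each wave function of $\Xi_s$.

(2) We measure operators between particle sectors in the norm $\tn{\cdot}_1$. On the $r$-particle sector, $\T_s^i/i!$ has norm at most
\[
\frac{(\bar\eta/2)^i}{i!}\sqrt{\frac{(r+2i)!}{r!}}=(\bar\eta/2)^i\binom{r+2i}{2i}^{1/2}\binom{2i}i^{1/2}\le2^{r/2}(2\bar\eta)^i .
\]
In the same way, $(\T^*_s)^i/i!$ has norm at most $2^{r/2}\bar\eta^i$. For small $\bar\eta$, the operators $e^{\T}$ and $e^{\T^*}$ are therefore bounded by $2$ from $\tn{\cdot}_{\sqrt2R'}$ to $\tn{\cdot}_{R'}$, for all $1\le R'\le64$. Also $\tn{e^{\T}\Omega-\Omega}_R\le C\bar\eta$. The factor $\Gamma$ in \eqref{normal} is a contraction on each block. This proves the first two claims. Finally, $1=\|\Omega_s\|\le2|Z_s|$ and $\langle\Phi,J\Omega_s\rangle=Z_s$.

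(3) On the $r$-particle sector, $\phi_k$ has norm at most $C(r+1)^{1/2}M|k|^{1/2}$, by Lemma \ref{l:count}. The operator $D_k$ has norm at most $2r$, since on one particle it is a difference of two partial isometries from $\ell^2(L_l)$ to $\ell^2(L_{l+k})$.

Up to symmetrization and a factor at most $r^{3/2}$, the operator $G_k$ acts on the first two variables by
\[
f\longmapsto\Big[(h',p')\mapsto\sum_{(h,p)\in L_{-k}}f\big((h,p'),(h',p)\big)\Big].
\]
If $f$ is supported in $L_{k_1}\times L_{k_2}$, then $h=p'-k_1$ and $p=h'+k_2$ are determined by $(h',p')$. So this map only selects distinct entries of $f$, and it is a contraction into $\ell^2(L_{k_1+k_2+k})$. Powers of $r$ are absorbed by the factor $2^r$, and (3) follows.
\end{proof}

\section{Leading order terms}\label{s:lead}

Let $\Psi^G_s=J\Omega_s/\|J\Omega_s\|$. Put $a_p^\sharp=a_p$ for $p\notin A$ and $a_p^\sharp=a_p^*$ for $p\in A$.

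\begin{proposition}\label{p:lead}
For all $p\in\Z^d$ we have $\|a_p^\sharp\Psi^G_t\|^2\le C\min\{\lambda t,\lambda^2t^2M\}$, and
\[
\|a_p^\sharp\Psi_t^G\|^2=\lambda^2t^2\Big(\big|\CC_{\lambda,t}[\one_A](p)\big|+O(M\eta+Mt^{-2}+1)\Big).
\]
\end{proposition}

\begin{proof}
Let $\widehat\T=\frac12\sum\tau(\alpha,\alpha')e^*_\alpha e^*_{\alpha'}$, at time $t$, so that $J\Omega_t=Z_te^{\widehat\T}\Phi$. The commutator $[a_p^\sharp,\widehat\T]$ commutes with $\widehat\T$, and $a_p^\sharp\Phi=0$. Hence $a_p^\sharp e^{\widehat\T}\Phi=e^{\widehat\T}a_p^\sharp\widehat\T\Phi$. By \eqref{etabar} and \eqref{ferm}, $e^{\widehat\T}-1$ has norm $O(\eta)$ on vectors with at most two particles outside $A$. Therefore
\begin{equation}\label{lead1}
\|a_p^\sharp\Psi^G_t\|=(1+O(\eta))\,\|a_p^\sharp\widehat\T\Phi\| .
\end{equation}
For $p\notin A$, we have $a_p\widehat\T\Phi=\sum\tau((h,p),(h',p'))\,a_ha^*_{p'}a_{h'}\Phi$, and so
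\begin{equation}\label{lead2}
\|a_p^\sharp\widehat\T\Phi\|^2=\sum_{\alpha\ni p}\|\tau_\alpha\|^2_{\ell^2}-\sum_{h,h',p'}\overline{\tau\big((h,p),(h',p')\big)}\,\tau\big((h',p),(h,p')\big).
\end{equation}
For $p\in A$, the same formula holds with particles and holes exchanged.

We have $\|\gamma\|\le C\eta$. So the singular values of $\bar u^{-1}$ are $1+O(\eta^2)$, and $\bar u^{-1}=u^T(\bar uu^T)^{-1}=u^T+O(\eta^2)$ in operator norm. It follows that
\[
\|\tau_\alpha\|_{\ell^2}=(1+O(\eta^2))\|\gamma_\alpha\|_{\ell^2},\qquad
\|\tau_\alpha-(\gamma u^T)_\alpha\|_{\ell^2}\le C\eta^2\|\gamma_\alpha\|_{\ell^2}.
\]
For each $k$, at most one pair in $L_k$ contains $p$. By the Cauchy--Schwarz inequality, the second sum in \eqref{lead2} is bounded by the first. The first claim now follows from \eqref{gam2}.

By \eqref{ug} and \eqref{gam1}, the entries of $\gamma u^T$ in a row $\alpha\in L_k$ are $O(\lambda t|v_k|)$. Using \eqref{gam2}, we obtain
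\[
|\tau(\alpha,\alpha')|\le C\lambda t|v_k||k|\,(1+\eta^2\sqrt M).
\]
In the second sum of \eqref{lead2}, momentum conservation fixes $p'$. That sum thus runs over the two momenta $p-h$ and $p-h'$, and it is $O(\lambda^2t^2(1+\eta^4M))$.

For the first sum we use \eqref{gam3}. Let $m=\omega_k(p)$. If $p\in A$, the pairs containing $p$ are $(p,p+k)\in L_k$ with $p+k\notin A$. Their main terms are $\lambda^2t^2v_k^2\sigma^2_{k,m}K^-_{k,m}$, the loss terms of \eqref{Cs}. If $p\notin A$, they are $(p+k,p)\in L_{-k}$ with $p+k\in A$, and their energy is $-m$. Since $K^-_{-k,-m}=K^+_{k,m}$ and $\sigma_{-k,-m}=\sigma_{k,m}$, they give the gain terms. Together with \eqref{lead1}, this proves the second claim.
\end{proof}

\section{Subleading order terms}\label{s:sub}

We now show that $\Psi^G_t$ is close to the true solution.

\begin{proposition}\label{p:norm}
There is $\theta\in\R$ such that $\|e^{-itH}\Phi-e^{i\theta}\Psi^G_t\|\le C\lambda t\sqrt M\,\eta$.
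\end{proposition}

We first isolate the large part of $W\Omega_s$. Split $\phi_k(s)=\phi_k^+(s)+\phi_k^-(s)$ into its creation and annihilation parts. By the adjoint of \eqref{phis},
\begin{equation}\label{phiplus}
\phi^+_k(s)=\sum_{\alpha\in L_k}\overline{x_{\omega_\alpha}(s)}\,b^*_\alpha .
\end{equation}

\begin{lemma}\label{l:dec}
Let $y_k(s)=U(s)^*Y_{-k}\Omega_s$. Then
\[
W\Omega_s=E(s)\Omega_s+U(s)\sum_kv_k\,\phi^+_k(s)\,y_k(s)+\mathcal R_s ,
\]
where $E(s)$ is a scalar, $|E(s)|\le CM\eta$, $\tn{y_k}_8\le C\eta$ and $\tn{\mathcal R}_1\le C\eta$.
\end{lemma}

\begin{proof}
Since $Y_k\Omega=0$, Lemma \ref{l:norm} gives $\tn{y_k}_8\le C\tn{\Omega_s-Z_s\Omega}_{32}\le C\eta$. Likewise $\tn{Y_kY_{-k}\Omega_s}_1\le C\eta$, and we put these terms into $\mathcal R$.

Let $\varphi^\pm=U(s)\phi^\pm_k(s)U(s)^*$. Then $\varphi^++\varphi^-=\phi_k$ and $\varphi^-\Omega_s=0$. Hence
\[
\tfrac12(\phi_kY_{-k}+Y_{-k}\phi_k)\Omega_s=\varphi^+Y_{-k}\Omega_s+\tfrac12[\psi,Y_{-k}]\Omega_s,\qquad\psi=\varphi^--\varphi^+ .
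\]
The first term on the right is $U(s)\phi^+_k(s)y_k(s)$. It remains to treat the commutator.

\emph{The coefficients of $\psi$.} We claim that
\[
\psi=\sum_{\alpha\in L_k}f_\alpha b^*_\alpha+\sum_{\alpha\in L_{-k}}f'_\alpha b_\alpha,\qquad|f_\alpha|,|f'_\alpha|\le C .
\]
The span of these operators is invariant under the flow, so only the bound needs proof. The coefficient of $b^*_\alpha$ in $\varphi^-$ is $[b_\alpha(s),\phi^-_k(s)]$. The coefficient of $b_\alpha$ in $\varphi^+$ is $[\phi^+_k(s),b^*_\alpha(s)]$. Both are bounded by $2\|\gamma_\alpha(s)\|_{\ell^1}\le C$, because $|x_m|\le2$. The remaining coefficients are then bounded because $\varphi^++\varphi^-=\phi_k$.

\emph{The commutator with $D_{-k}$.} It is linear in $b,b^*$ and carries total momentum zero. No pair has momentum zero, so it vanishes.

\emph{The commutator with $G_{-k}$.} The creation part of $\psi$ gives
\[
\Big[G_{-k},\sum_{L_k}f_\alpha b^*_\alpha\Big]=\sum_{(h,p)}\big(f_{(p-k,p)}+f_{(h,h+k)}\big)\,b^*_{(h,p)}b_{(h,p)},
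\]
where $f$ is extended by zero. This operator annihilates $\Omega$ and has norm at most $Cr$ on the $r$-particle sector. So it maps $\Omega_s$ to a family of norm $O(\eta)$.

The annihilation part of $\psi$ gives
\[
\Big[\sum_{L_{-k}}f'_\alpha b_\alpha,G_{-k}\Big]=\sum_{(h,p)\in L_k}\ \sum_{(h',p')\in L_{-k}}f'_{(h',p')}\,b_{(h,p')}b_{(h',p)}=:\sum_{\alpha,\alpha'}P(\alpha,\alpha')\,b_\alpha b_{\alpha'} .
\]
Here $\alpha=(h,p')$ determines $\alpha'=(p'+k,h+k)$, and conversely, and the two have opposite momenta. So $P$ is a direct sum of blocks $P_l$ on $L_l\times L_{-l}$. Each block has at most $|L_k|$ nonzero entries, with at most one in each row and column. Thus $\|P_l\|\le C$ and $\|P_l\|_\HS\le C|L_k|^{1/2}$. Since $b_\alpha\Omega_s=(\tau b^*)_\alpha\Omega_s$,
\[
\sum_{\alpha,\alpha'}P(\alpha,\alpha')b_\alpha b_{\alpha'}\Omega_s=\Big(\sum_{\alpha,\alpha'}P(\alpha,\alpha')\tau(\alpha,\alpha')\Big)\Omega_s+\sum_{\beta,\beta'}(\tau^TP\tau)(\beta,\beta')\,b^*_\beta b^*_{\beta'}\Omega_s .
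\]
The scalar is at most $C|L_k|^{1/2}\bar\eta\le CM|k|^{1/2}\eta$, and it goes into $E(s)$. The blocks of $\tau^TP\tau$ have Hilbert--Schmidt norm at most $C\|\tau_l\|_\HS\|\tau_{-l}\|_\HS$, so the last term has norm $O(\eta^2)$. Summing against $v_k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:norm}]
Let $I=[s_0,s_1]\subset[0,t]$ have length at most one. For $s\in I$, define
\[
\zeta(s)=\exp\Big(-i\lambda\int_{s_0}^sE\Big),\qquad X_s=-i\lambda\sum_kv_k\int_{s_0}^s\zeta(s')\,\phi^+_k(s')\,y_k(s')\,ds' .
\]
We have $|\zeta|\le C$, because $\lambda M\eta\le1$. Insert \eqref{phiplus}, and apply Lemma \ref{l:smooth} to each block of each wave function of $y_k$. This gives
\begin{equation}\label{X}
\tn{X}_4\le C\lambda\sqrt M\sum_k|v_k||k|\,\tn{y_k}_8\le C\lambda\sqrt M\,\eta .
\end{equation}
Set $\Xi_s=\zeta(s)\Omega_s+U(s)X_s$. Then $\Xi_{s_0}=\Omega_{s_0}$, and Lemma \ref{l:dec} yields
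\[
(i\partial_s-\mathbb H-\lambda W)\,\Xi_s=-\lambda\zeta(s)\mathcal R_s-\lambda WU(s)X_s .
\]
Apply $J$ and use Lemmas \ref{l:dyson} and \ref{l:norm}. Since $\lambda M\le1$, we get
\[
\|(i\partial_s-H)J\Xi_s\|\le C\lambda\eta+C\lambda M\tn{X}_4\le C\lambda\sqrt M\,\eta .
\]
Also $\|JU(s_1)X_{s_1}\|\le C\lambda\sqrt M\eta$, by \eqref{X}. Duhamel's formula therefore gives
\[
\big\|e^{-i(s_1-s_0)H}J\Omega_{s_0}-\zeta(s_1)J\Omega_{s_1}\big\|\le C\lambda\sqrt M\,\eta .
\]
Recall that $\|J\Omega_{s_0}\|\ge\frac12$. So the unit vector $e^{-i(s_1-s_0)H}\Psi^G_{s_0}$ is within $C\lambda\sqrt M\eta$ of a multiple of the unit vector $\Psi^G_{s_1}$. At the cost of a factor $2$, the multiple can be taken of modulus one.

Divide $[0,t]$ into $\lceil t\rceil\le2t$ such intervals. Since $\Psi^G_0=\Phi$ and $e^{-isH}$ is unitary, the errors add, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

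\subsection{Slater determinants}
Let $F_0=\one_A$. Then $F_t(p)-F_0(p)=\pm\|a_p^\sharp e^{-itH}\Phi\|^2$, with the sign $+$ for $p\notin A$ and $-$ for $p\in A$. The number $\CC_{\lambda,t}[\one_A](p)$ has the same sign. By Proposition \ref{p:norm},
\[
\|a_p^\sharp e^{-itH}\Phi\|=\|a_p^\sharp\Psi^G_t\|+O(\lambda t\sqrt M\,\eta).
\]
Squaring and using Proposition \ref{p:lead} gives \eqref{main1} and \eqref{main2} for finitely supported $v$.

For general $v$, replace $v_k$ by $v_k\one_{|k|\le r}$ and let $r\to\infty$. This does not increase $\|V\|_*$. The interaction converges in norm at fixed particle number, and $\CC_{\lambda,t}[\one_A]$ converges. So both estimates persist. Let $c_0$ be the constant in \eqref{hyp} obtained in this way.

\subsection{Quasi-free states}
Let $A$ be the random set that contains each $p$ independently with probability $F_0(p)$. It is almost surely finite. By Wick's rule, $\varpi$ is the average of the corresponding Slater determinants, so $F_t=\E F^A_t$.

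We mark the parameters \eqref{par} of $A$ by a subscript. Then $\E n_A=n$, and $n_A-1$ is a sum of independent Bernoulli variables. Chernoff's bound gives
\begin{equation}\label{cher}
\mathbb P(n_A\ge x)\le Ce^{-x/6}\qquad\text{for }x\ge2n .
\end{equation}
The ratios $M_A/M$, $\LL_A/\LL$ and $\eta_A/\eta$ are at most $(1+n_A/n)^2$. Each of their moments is therefore bounded by a constant.

Averaging Lemma \ref{l:count} gives $K^\pm_{k,m}\le CM|k|^2$ for $F_0$. Moreover $\sum_j|\Pi_{k,j}|\le2(N+n)$. Splitting the sum in \eqref{sigma} at $|m-j|=N+n$, we find that
\begin{equation}\label{eps}
|\epsilon_{k,m}-1|\le C\lambda M\LL
\end{equation}
for $F_0$. This proves the first assertion of the theorem.

Let $\mathcal G$ be the event that $\lambda M_A\LL_A\le c_0$ and $\lambda tn_A\le c_0$, and take $c$ much smaller than $c_0$. Outside $\mathcal G$ we have $n_A>2n$. We claim that also $n_A\ge c'(\lambda t)^{-1/2}$ there, with $c'>0$. This is clear if $\lambda tn_A>c_0$. If $\lambda M_A\LL_A>c_0$, then $n_A\ge p_F^\mu$, since otherwise $M_A\LL_A\le CM\LL$. Hence $M_A\LL_A\le Cn_A^2$, and the claim follows because $t\ge1$. By \eqref{cher},
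\[
\mathbb P(\mathcal G^c)\le C\lambda^2t^2 .
\]
Use the result for Slater determinants on $\mathcal G$, and $|F^A_t-\one_A|\le1$ on $\mathcal G^c$. This proves \eqref{main2}. It also proves \eqref{main1} with $\CC_{\lambda,t}[F_0]$ replaced by $\E\big[\one_{\mathcal G}\,\CC_{\lambda,t}[\one_A]\big]$. It remains to compare these two functions.

First, $\E Q_k[\one_A]=Q_k[F_0]$. Indeed, the terms with $q=p$ cancel in \eqref{Cs}, and every other term involves four distinct momenta. Also $|Q_k[\one_A]|\le CM_A|k|^2$.

Second, the differences $\Pi_{k,m}[\one_A]-\Pi_{k,m}[F_0]$ and $\lambda^{-1}(\epsilon_{k,m}[\one_A]-\epsilon_{k,m}[F_0])$ are linear combinations, with bounded coefficients, of the independent centered variables $\one_A(q)-F_0(q)$. Their variances are at most $C\sum_qF_0(q)\widetilde F_0(q)\le Cn$. For $\epsilon\in[\frac12,2]$, the function $\sigma^2$ in \eqref{sigma} is Lipschitz with constant $C$ in $\epsilon$ and $C\lambda t$ in $\Pi$. The Cauchy--Schwarz inequality now gives
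\[
\big\|\E\big[\one_{\mathcal G}\,\CC_{\lambda,t}[\one_A]\big]-\CC_{\lambda,t}[F_0]\big\|_\infty\le CM\big(\lambda t\sqrt n+\mathbb P(\mathcal G^c)^{1/2}\big)\le CM\eta .
\]
This completes the proof. \qed

\section{Collision operator estimates and proof of Theorem \ref{thm:window}}\label{s:coll}

\subsection{Validity inside the window}
Suppose that $\lambda M(t+\LL)\le c$. Then \eqref{hyp} holds and $\eta\le\lambda M(t+\LL)$. By \eqref{eps} and the bound $|v_k\Pi_{k,m}|\le CM$, we have $|\sigma^2_{k,m}-1|\le C\lambda M(t+\LL)$. So \eqref{direct} gives
\[
\|\CC_{\lambda,t}[F_0]-\CC[F_0]\|_\infty\le C\lambda M^2(t+\LL)+C .
\]
With \eqref{main1}, this proves part (1). The ``if'' statements of parts (2) and (3) follow.

\subsection{Lattice point counting}
From now on $d=3$. Fix $k$ with $v_k\ne0$; constants may now depend on $k$ and $v_k$. Let $\delta$ be the greatest common divisor of the components of $k$. The values of $\omega_k$ form the progression $|k|^2/2+\delta\Z$. Write $\Pi_m$ for the number $\Pi_{k,m}$ of the Fermi ball, and put $\Sigma_m=\sum_{j\ne m}\Pi_j/(m-j)$.

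\begin{lemma}\label{l:lattice}
For large $p_F$, there are values $m_*$ and $m_\circ$ of $\omega_k$ such that $\Pi_{m_*},\Pi_{m_\circ}\ge cp_F$ and
\[
\Sigma_{m_*}=2\pi p_F\log p_F+O(p_F),\qquad\Sigma_{m_\circ}=O(p_F).
\]
\end{lemma}

\begin{proof}
For $m$ in the progression, the plane $\omega_k=m$ has signed distance $\xi_m=(m-|k|^2/2)/|k|$ from the origin. It contains a translate of a fixed lattice of density $\delta/|k|$. A disc of radius $r$ in this plane therefore contains $\pi r^2\delta/|k|+O(r+1)$ lattice points. The number $\Pi_m$ is the difference between the numbers of points of $\B$ in the planes at $\xi_m$ and at $\xi_m+|k|$.

Let $m_*$ be the largest value with $\xi_{m_*}+|k|\le p_F$, so that $m_*=p_F|k|+O(1)$. Since $(\xi_j+|k|)^2-\xi_j^2=2j$, we obtain
\begin{equation}\label{Pi}
\Pi_j=\frac{2\pi\delta}{|k|}\,j+O\Big(\sqrt{p_F(m_*-j+1)}\Big),\qquad0\le j\le m_*,
\end{equation}
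for $j$ in the progression. Moreover $|\Pi_j|\le Cp_F$ for all $j$, and $\Pi_j=0$ for $|j|>m_*+C$.

The terms with $j<0$ or $j>m_*$ contribute $O(p_F)$ to $\Sigma_{m_*}$, and so does the error in \eqref{Pi}. Thus
\[
\Sigma_{m_*}=\frac{2\pi}{|k|}\sum_{1\le i\le m_*/\delta}\frac{m_*-i\delta}i+O(p_F)=2\pi p_F\log p_F+O(p_F).
\]
By \eqref{Pi}, at least $cp_F$ values $m$, including $m_*$, satisfy $\Pi_m\ge cp_F$. Hilbert's inequality gives $\sum_m\Sigma_m^2\le\pi^2\sum_j\Pi_j^2\le Cp_F^3$. So one of these values has $\Sigma_m=O(p_F)$, and we call it $m_\circ$.
\end{proof}

\subsection{Failure outside the window}
Let $m\in\{m_*,m_\circ\}$. Choose $p$ with $\omega_k(p)=m$ and $|p|\ge3p_F$. This is possible because we may add to $p$ any lattice vector orthogonal to $k$. Take
\[
A=(\B\setminus\{0\})\cup\{p+k\},\qquad F_0=\one_A,\qquad n=3 .
\]
Since $p\notin A$, only gain terms occur at $p$. Apart from $k$, they have momentum transfers $|l|\ge2p_F$, and these contribute $o(p_F)$. Passing from $\B$ to $A$ changes $K^+_{k,m}$ and $\Pi_{k,m}$ by $O(1)$, and $\epsilon_{k,m}$ by $O(\lambda)$. Hence
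\begin{equation}\label{ex}
\begin{gathered}
\CC[F_0](p)=v_k^2\Pi_m+o(p_F),\qquad\CC_{\lambda,t}[F_0](p)=v_k^2\sigma^2_{k,m}\Pi_m+o(p_F),\\
\epsilon_{k,m}=1-\lambda v_k\Sigma_m+O(\lambda).
\end{gathered}
\end{equation}

Consider a sequence as in part (2) for which \eqref{window} fails. Note that $\lambda p_F\to0$. After passing to a subsequence, one of three cases holds, for some $\delta_0>0$.

\emph{Case 1: $\lambda t\ge\delta_0$.} Then $\lambda^2t^2p_F\to\infty$, while $|F_t-F_0|\le1$. By \eqref{ex}, $\mathcal E$ is bounded away from zero.

In the other two cases $\lambda t\to0$. Then $\eta\to0$, and \eqref{main1} and \eqref{ex} give
\[
\mathcal E(N,\lambda,t)\ge c\,|\sigma^2_{k,m}-1|-o(1).
\]

\emph{Case 2: $\lambda t\to0$ and $\lambda tp_F\ge\delta_0$.} Take $m=m_\circ$. Then $\epsilon_{k,m}\to1$, and the argument of the sinc in \eqref{sigma} is bounded away from zero. So $\limsup\sigma^2_{k,m}<1$.

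\emph{Case 3: $\lambda tp_F\to0$ and $\lambda p_F\log p_F\ge\delta_0$.} Take $m=m_*$. The sinc tends to one, while
\[
\epsilon_{k,m}=1-2\pi v_k\,\lambda p_F\log p_F+o(1)
\]
stays in $[\frac12,2]$ and away from $1$. So $\sigma^2_{k,m}$ stays away from $1$.

In every case $\mathcal E\not\to0$, which proves part (2).

For part (3), suppose that $\lambda N^{1/3}(t+\log N)\ge\delta_0$ along a subsequence. Choose $\lambda'\le\lambda$ with $\lambda'N^{1/3}(t+\log N)=\min\{\delta_0,c\}$, and apply part (2) to $\lambda'$. \qed

\end{document}
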